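\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{A Short Proof of the Quenched Limit Laws for Critical Percolation
on Galton-Watson Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Michelen proved that critical percolation on almost every supercritical
Galton-Watson tree satisfies Kolmogorov's estimate and Yaglom's limit law,
and found the limit law for the generation sizes of its incipient infinite
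cluster. We give a short proof of all three results. It rests on one
comparison: for bounded functions of the size of generation $n$ that vanish
at zero, the quenched mean is almost surely $W$ times the annealed mean, up
to an error $o(1/n)$. Here $W$ is the martingale limit of the tree. The
comparison takes one first moment and one variance computation, and the
offspring distribution only needs to have finite variance.
\end{abstract}

\section{Introduction}

Let $\TT$ be a Galton-Watson tree whose offspring variable $Z\geq 1$ has mean
$\mu\in(1,\infty)$. Keep each edge independently with probability
$p_c:=1/\mu$; by a theorem of Lyons \cite{Lyo90}, this is the critical
parameter of almost every such tree. Write $\CC$ for the cluster of the root
and $Y_n$ for its set of vertices at depth $n$. Conditioning $\CC$ to reach
depth $M$ and letting $M\to\infty$ produces the \emph{incipient infinite
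cluster} (IIC), whose study on trees goes back to Kesten \cite{Kes86}.

Under the \emph{annealed} law $\P$, which averages over both the tree and the
percolation, $\CC$ is a critical Galton-Watson tree with offspring
distribution $\mathrm{Bin}(Z,p_c)$. The variance of this distribution is
$2/\lambda$, where
\[
\lambda:=\frac{2\,\E[Z]^2}{\E[Z(Z-1)]}\,.
\]
The classical theorems of Kolmogorov and Yaglom, in the form due to Kesten,
Ney and Spitzer, therefore read as follows.

\begin{thm}[\cite{KNS66}]\label{thm:annealed}
If $\E[Z^2]<\infty$, then $n\,\P[|Y_n|>xn]\to\lambda e^{-\lambda x}$ for
every $x\geq0$.
\end{thm}

The \emph{quenched} law $\P_\TT$ is the law of the percolation when the tree
is held fixed. Let $Z_n$ be the number of vertices of $\TT$ at depth $n$, and
let $W$ be the almost sure limit of the martingale $W_n:=Z_n/\mu^n$. The
purpose of this note is to give a simple proof of the next theorem.

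\begin{thm}[\cite{Mic19,AV23}]\label{thm:main}
If $\E[Z^2]<\infty$, then almost every $\TT$ has the following properties.
\begin{enumerate}
\item[$(a)$] $n\,\P_\TT[|Y_n|>0]\to\lambda W$.
\item[$(b)$] The law of $|Y_n|/n$ under $\P_\TT[\,\cdot\mid |Y_n|>0]$
converges weakly to the exponential law of mean $1/\lambda$.
\item[$(c)$] The quenched IIC exists, and if $\mathbf{C}_n$ counts its
vertices at depth $n$, then the law of $\mathbf{C}_n/n$ converges weakly to
the law with density $\lambda^2xe^{-\lambda x}$ on $[0,\infty)$.
\end{enumerate}
\end{thm}

This is the main theorem of Michelen \cite{Mic19}, who assumed that $Z$ has
moments of all orders. His proof uses a resistance bound and the martingales
of \cite{MPR18} for $(a)$, the method of moments for $(b)$, and an
anti-concentration estimate for the conditioned cluster for $(c)$. Archer and
Vogel \cite{AV23} weakened the hypothesis to finite variance. They estimate a
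fractional moment of a sum over pairs of vertices to obtain the limits along
a subsequence, and then extend $(b)$ and $(c)$ to all $n$ through continuity
estimates for the process $(|Y_n|)$. Asymptotics of type $(a)$ are also known
for effective conductances \cite{CHL18} and for general concave recursions
\cite{AVB24}.

Several of our ingredients come from these papers. As in Michelen's proof of
$(a)$, we cut the tree at a depth $m\ll n$ and average over the subtrees
rooted there. The formula for the law of the IIC, and the idea of analyzing
it through a conditional variance, are his as well. The use of monotonicity
along a polynomial sequence of depths appears in \cite[Section 5]{CHL18},
together with a splitting into an $L^1$ and an $L^2$ error, and in
\cite{AV23}. In particular, \cite[Remark 3.4]{AV23} notes that the event that
two vertices at the cut lead to depth $n$ decreases with $n$.

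The simplification comes from two observations. First, the error made by
cutting is at most twice the number of surviving vertices at the cut in
excess of one, and the mean of this excess is \emph{exactly} a difference of
two annealed survival probabilities. The same bound serves every test
function and a whole block of values of $n$. Thus sums over pairs, higher
moments and continuity estimates are not needed, and $(a)$ and $(b)$ become
two cases of Proposition \ref{pr:compare}. Second, a given vertex at depth
$n$ belongs to $\CC$ with probability $p_c^n$. This makes the variance that
arises in $(c)$ exponentially small, with no information required about the
conditioned cluster. The three parts are deduced in Sections
\ref{sec:survival}, \ref{sec:conditioned} and \ref{sec:IIC}.

\begin{remark}
Finite variance is exactly the condition for $\lambda$ to be positive. Archer
and Vogel also treat offspring laws with stable tails, where the scaling is
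different, and convergence of the process of generation sizes; the scaling
limit of the whole cluster is studied in \cite{AL25}. We do not consider
those extensions.
\end{remark}

\section{Set-up and notation}

From now on $\E[Z^2]<\infty$. For any rooted tree $T$, the symbols $\P_T$ and
$\E_T$ refer to percolation on $T$ with parameter $p_c=1/\mu$. We write $T_n$
for the set of vertices at depth $n$, $T[n]$ for the tree truncated at depth
$n$, and $T(v)$ for the tree formed by $v$ and its descendants. Let $\T_n$ be
the $\sigma$-field generated by $\TT[n]$. Given $\T_n$, the trees $\TT(v)$
with $v\in\TT_n$ are independent copies of $\TT$; their martingale limits are
denoted $W(v)$. We use the standard facts that $\E[W]=1$, $\Var[W]<\infty$
and $W>0$ almost surely \cite[Section I.6]{AN72}. Our almost sure estimates
all come from the fact that nonnegative random variables with summable means
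tend to zero almost surely.

Put $u_n:=\P[|Y_n|>0]$ and $g(x):=1-\E[(1-p_cx)^Z]$ for $x\in[0,1]$.
Conditioning on the first generation gives $u_{n+1}=g(u_n)$. Since $g(0)=0$,
$g'(0)=1$ and $-2/\lambda=g''(0)\leq g''\leq0$, Taylor's theorem and the case
$x=0$ of Theorem \ref{thm:annealed} give
\begin{equation}\label{eq:increment}
0\leq u_n-u_{n+1}\leq u_n^2/\lambda=O(n^{-2})\,.
\end{equation}

\begin{remark}
For completeness, we recall the classical derivation of Theorem
\ref{thm:annealed} from the same expansion. The $n$-th iterate of $g$ is
$g_n(x)=\E[1-(1-x)^{|Y_n|}]$, and $g_n(x)\leq u_n\to0$ because $g(x)<x$ on
$(0,1]$. The function $1/g(x)-1/x$ is bounded on $(0,1]$ and tends to
$1/\lambda$ as $x\downarrow0$. Telescoping gives
$1/g_n(x)=1/x+n/\lambda+o(n)$ uniformly in $x\in(0,1]$. Taking $x=1$ yields
$nu_n\to\lambda$, and taking $x=1-e^{-\theta/n}$ with $\theta>0$ then yields
$\E[e^{-\theta|Y_n|/n}\mid|Y_n|>0]\to\lambda/(\lambda+\theta)$.
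\end{remark}

\section{Quenched results}

\subsection{Comparison with the annealed law}

We need one variance bound, which will be used again for the IIC, and one
first moment bound.

\begin{lemma}\label{lem:average}
Let $F$ be a function on trees with $\E[F(\TT)^2]<\infty$, and let
$(w_v)_{v\in\TT_m}$ be $\T_m$-measurable weights in $[0,p_c^m]$. Then
\[
\E\bigg[\Big(\sum_{v\in\TT_m}w_v\big(F(\TT(v))-\E[F(\TT)]\big)\Big)^2\bigg]
\leq p_c^m\,\Var[F(\TT)]\,.
\]
\end{lemma}

\begin{proof}
Given $\T_m$, the summands are independent and centered. The left side
therefore equals $\Var[F(\TT)]\,\E[\sum_vw_v^2]$, and
$\E[\sum_vw_v^2]\leq p_c^{2m}\,\E[Z_m]=p_c^m$.
\end{proof}

For $m\geq2$, let $N_m$ be the number of vertices of $\TT_m$ that have a
descendant in $Y_{m^3}$, and set $R_m:=\E_\TT[(N_m-1)^+]$.

\begin{lemma}\label{lem:excess}
$m^3R_m\to0$ almost surely and in $L^1$.
\end{lemma}

\begin{proof}
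We have $\E[N_m]=\E[|Y_m|]\,u_{m^3-m}=u_{m^3-m}$ and $\P[N_m>0]=u_{m^3}$.
Since $(N_m-1)^+=N_m-\one\{N_m>0\}$, the bound \eqref{eq:increment} gives
\[
\E[R_m]=u_{m^3-m}-u_{m^3}=O(m\cdot m^{-6})\,.
\]
Hence $\sum_m\E[m^3R_m]<\infty$.
\end{proof}

\begin{proposition}\label{pr:compare}
Let $f_n:\{0,1,2,\ldots\}\to[0,1]$ be deterministic functions with
$f_n(0)=0$. Then, almost surely,
\[
\E_\TT[f_n(|Y_n|)]=W\,\E[f_n(|Y_n|)]+o(1/n)\,.
\]
\end{proposition}

\begin{proof}
Let $n\geq8$ and $m:=\lfloor n^{1/3}\rfloor$, so that $m^3\leq n\leq8m^3$.
For $v\in\TT_m$, let $y_v$ be the number of descendants of $v$ in $Y_n$. The
$y_v$ sum to $|Y_n|$, and at most $N_m$ of them are nonzero because
$n\geq m^3$. It follows that
\begin{equation}\label{eq:pathwise}
\Big|f_n(|Y_n|)-\sum_{v\in\TT_m}f_n(y_v)\Big|\leq2(N_m-1)^+\,.
\end{equation}
Indeed, the two quantities being compared are equal if $N_m\leq1$, and both
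lie in $[0,N_m]$ if $N_m\geq2$. Let $S_n:=\sum_{v\in\TT_m}\E_\TT[f_n(y_v)]$.
Taking quenched and annealed means in \eqref{eq:pathwise} and applying Lemma
\ref{lem:excess}, we obtain
\begin{equation}\label{eq:cut}
\E_\TT[f_n(|Y_n|)]=S_n+o(1/n)\ \text{ a.s.},\qquad
\E[f_n(|Y_n|)]=\E[S_n]+o(1/n)\,.
\end{equation}

The path from the root to $v\in\TT_m$ is open with probability $p_c^m$,
independently of the percolation in $\TT(v)$. Therefore
\[
S_n=p_c^m\sum_{v\in\TT_m}F_n(\TT(v))\,,\qquad\text{where }
F_n(T):=\E_T[f_n(|Y_{n-m}|)]\in[0,1]\,.
\]
In particular $\E[S_n]=\E[F_n(\TT)]\leq u_{n-m}=O(1/n)$, and Lemma
\ref{lem:average} gives $\E[(S_n-W_m\E[S_n])^2]\leq p_c^m$. As
$\sum_nn^2p_c^{\lfloor n^{1/3}\rfloor}<\infty$ and $W_m\to W$, almost surely
\[
S_n=W_m\,\E[S_n]+o(1/n)=W\,\E[S_n]+o(1/n)\,.
\]
Together with \eqref{eq:cut}, this is the claim.
\end{proof}

\subsection{Survival probabilities}\label{sec:survival}

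\begin{proof}[Proof of Theorem \ref{thm:main}$(a)$]
Fix $x\geq0$ and take $f_n(y)=\one\{y>xn\}$. Proposition \ref{pr:compare} and
Theorem \ref{thm:annealed} give
\begin{equation}\label{eq:tail}
n\,\P_\TT[|Y_n|>xn]\to\lambda We^{-\lambda x}\quad\text{almost surely.}
\end{equation}
Part $(a)$ is the case $x=0$.
\end{proof}

\subsection{Conditioned survival}\label{sec:conditioned}

\begin{proof}[Proof of Theorem \ref{thm:main}$(b)$]
For almost every $\TT$, we have $W>0$ and \eqref{eq:tail} holds for all
rational $x\geq0$ at once. Dividing by the case $x=0$ gives
\[
\P_\TT\big[|Y_n|/n>x\;\big|\;|Y_n|>0\big]\to e^{-\lambda x}
\]
for all these $x$. Convergence of distribution functions on a dense set
implies weak convergence.
\end{proof}

\subsection{Incipient infinite cluster}\label{sec:IIC}

We first derive Michelen's description of the IIC from part $(a)$, by his
argument.

\begin{lemma}\label{lem:IIC}
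Almost surely, for every $n$ and every subtree $t$ of $\TT[n]$ containing the
root,
\begin{equation}\label{eq:IIC}
\lim_{M\to\infty}\P_\TT\big[\CC[n]=t\;\big|\;|Y_M|>0\big]
=\frac{1}{W}\,\P_\TT[\CC[n]=t]\sum_{v\in t_n}W(v)\,.
\end{equation}
These limits are the marginals of a unique law on subtrees of $\TT$, which is
by definition the law of the quenched IIC.
\end{lemma}

\begin{proof}
Almost surely, part $(a)$ holds for each of the countably many trees
$\TT(v)$. Given $\CC[n]=t$, the quenched probability of reaching depth $M>n$
is then
\[
1-\prod_{v\in t_n}\big(1-\P_{\TT(v)}[|Y_{M-n}|>0]\big)
=\frac{\lambda}{M}\sum_{v\in t_n}W(v)+o(1/M)\,,
\]
while $\P_\TT[|Y_M|>0]\sim\lambda W/M$. Bayes' rule gives \eqref{eq:IIC}. For
each $n$ there are finitely many $t$, so total mass one and consistency in
$n$ pass to the limit, and Kolmogorov's extension theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(c)$]
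We use $\P_\TT$ for the law of the quenched IIC as well. Fix $x>0$. Summing
\eqref{eq:IIC} over all $t$ with $|t_n|\leq xn$ gives
\[
W\,\P_\TT[\mathbf{C}_n\leq xn]=\sum_{v\in\TT_n}w_vW(v)\,,\qquad
\text{where }w_v:=\P_\TT[v\in Y_n,\ |Y_n|\leq xn]\,.
\]
The weights are $\T_n$-measurable, and $w_v\leq\P_\TT[v\in Y_n]=p_c^n$. By
Lemma \ref{lem:average}, the second moment of $\sum_{v\in\TT_n}w_v(W(v)-1)$
is at most $p_c^n\Var[W]$, which is summable. So, almost surely,
\begin{align*}
W\,\P_\TT[\mathbf{C}_n\leq xn]
&=\sum_{v\in\TT_n}w_v+o(1)\\
&=n\,\P_\TT[|Y_n|>0]\cdot
\E_\TT\big[h(|Y_n|/n)\;\big|\;|Y_n|>0\big]+o(1)\,,
\end{align*}
where $h(y):=y\,\one\{y\leq x\}$. The function $h$ is bounded on $[0,\infty)$
and continuous except at $x$. Parts $(a)$ and $(b)$ therefore show that the
last line tends to $\lambda W\int_0^xy\,\lambda e^{-\lambda y}\,dy$. Dividing
by $W$, we conclude that almost surely
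\[
\P_\TT[\mathbf{C}_n/n\leq x]\to\int_0^x\lambda^2ye^{-\lambda y}\,dy
\]
for all rational $x>0$ at once, which proves $(c)$.
\end{proof}

\end{document}
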